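\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\JJ{{\mathcal J}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The global log canonical threshold]{The global log canonical threshold of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{Ch}, I.~Cheltsov bounded the singularities of all divisors on a smooth complex Fano hypersurface, the case of hyperplane sections being treated in \cite{CP}. His result concerns the global log canonical threshold
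$$\alpha(X)=\inf\{\lct(X,\Delta)\mid \Delta\geq 0,\ \Delta\sim_{\QQ}-K_X\},$$
which for a Fano manifold agrees with Tian's $\alpha$-invariant (see \cite{Ti} and the appendix to \cite{CS}). He proved that a smooth hypersurface $X\subset\PP^N$ of degree $d$ and index $r=N+1-d\geq 2$ satisfies
$$\alpha(X)=1/r.$$

For complete intersections of codimension $c\geq 2$ there seem to be only partial results. Threefolds are studied in \cite{CS}, and general complete intersections of index one in \cite{EP}. For an arbitrary smooth complete intersection the basic tool has been Pukhlikov's multiplicity estimate, in the form given in \cite{Su}; see for example \cite{Zh}, where the index is one and the dimension is large compared to $c$. This estimate controls a divisor outside a set of dimension less than $c$. Together with Nadel vanishing it gives $\alpha(X)=1/r$ when $r>c$.

In this note we prove that $\alpha(X)=1/r$ for every smooth Fano complete intersection of index $r\geq 2$, with no restriction on the codimension or the degrees. We also treat weighted and singular complete intersections, under optimal hypotheses on the index. We do not use multiplicity estimates. The main point is that a counterexample $f$ of least degree forces the multiplier ideal of $f^{1-\epsilon}$ on the affine cone to have large depth. This allows us to differentiate $f$ in the directions of the ambient space, and the derivatives give a counterexample of smaller degree.

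\medskip

We work over $\CC$, and begin with the statement for cones. Let
$$R=\CC[x_0,\ldots,x_N]/(F_1,\ldots,F_c),$$
where $x_i$ has integral weight $a_i>0$, and $F_1,\ldots,F_c\in(x_0,\ldots,x_N)^2$ is a regular sequence of weighted homogeneous polynomials of degrees $d_1,\ldots,d_c$. We put $C=\Spec R$, assume that $\dim C\geq 2$, and write
$$r=\sum_i a_i-\sum_l d_l,\qquad a=\min_i a_i,\qquad b=\max_i a_i.$$

\begin{theorem}\label{main1}
Suppose that $C\setminus\{0\}$ is smooth and that $r\geq a+b$. Then every nonzero homogeneous $f\in R$ of degree $k\geq 1$ satisfies
$$\lct(C,f)\geq a/k.$$
\end{theorem}

In the next two statements all weights are equal to one. Thus $X=\Proj R\subset\PP^N$ is a complete intersection with $\omega_X\simeq\OO_X(-r)$. We allow it to be singular and put $s=\dim\Sing(X)$, with $s=-1$ if $X$ is smooth. Let $D$ be a divisor cut on $X$ by a form of degree $k\geq 1$.

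\begin{theorem}\label{main2}
If $r\geq s+3$, then $\lct(X,D)\geq 1/k$. Consequently $\alpha(X)=1/r$.
\end{theorem}

\begin{theorem}\label{main3}
If $r\geq s+4$, then the equality $\lct(X,D)=1/k$ holds precisely when $D=kH$ for a hyperplane section $H$ of $X$.
\end{theorem}

\begin{remark}
Let $X=\Proj R$ be a well formed quasi-smooth weighted complete intersection. Then the threshold of a divisor on $X$ equals that of its inverse image in $C\setminus\{0\}$. If $r\geq a+b$, Theorem~\ref{main1} therefore gives
$$\alpha(X)=a/r,$$
the infimum being attained by a multiple of the divisor of a variable of weight $a$.
\end{remark}

\begin{remark}
None of the three bounds on $r$ can be lowered, as we check in Proposition~\ref{sharp}. In particular, the formula $\alpha(X)=1/r$ fails for some smooth complete intersections of index one. We prove nothing about the value of $\alpha(X)$ in that case.
\end{remark}

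\section{Multiplier ideals on the punctured cone}

Our references are \cite{Ko} for singularities of pairs and \cite{La} for multiplier ideals. We denote by $A(w)$ the log discrepancy of a divisorial valuation $w$. On a smooth variety, the multiplier ideal $\JJ(f^{\lambda})$ consists locally of the functions $g$ with $w(g)+A(w)>\lambda w(f)$ for all $w$, and it is enough to test the divisors on one log resolution. We rely on the following two theorems.

\begin{theorem}\label{KV}{\rm (Kawamata--Viehweg, see \cite{La} 9.1.18)}
Let $Y$ be a smooth projective variety and $M$ a nef and big $\QQ$-divisor on $Y$ whose fractional part has simple normal crossing support. Then $H^i(Y,\omega_Y(\lceil M\rceil))=0$ for $i>0$.
\end{theorem}

\begin{theorem}\label{inversion}{\rm (\cite{Ka})}
Let $Y$ be a normal Gorenstein variety, $Y'\subset Y$ a normal Cartier divisor, and $B$ an effective $\QQ$-Cartier $\QQ$-divisor having no component in common with $Y'$. If $(Y',B|_{Y'})$ is log canonical, then $(Y,Y'+B)$ is log canonical near $Y'$.
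\end{theorem}

Until the end of the proof of Theorem~\ref{main1} the weights are arbitrary, $U=C\setminus\{0\}$ is smooth, and $r>0$. Since $R$ is Cohen--Macaulay and regular in codimension one, it is a normal domain and $H^0(U,\OO_U)=R$. The canonical module of $R$ is generated by the residue $\Omega$ of $dx_0\wedge\ldots\wedge dx_N/(F_1\cdots F_c)$, which is homogeneous of degree $r$. After dividing all weights by their greatest common divisor, we may assume that this divisor is one.

If ${\mathcal F}$ is a $\CC^*$-equivariant coherent sheaf on $U$, we write $H^i(U,{\mathcal F})_j$ for the part of degree $j$ of its cohomology. Our first lemma is standard, its second part being a graded form of Nadel vanishing. We give a proof because $\CC^*$ need not act freely on $U$.

\begin{lemma}\label{cone}
Let $f\in R$ be nonzero and homogeneous of degree $k\geq 1$.
\begin{enumerate}
\item[(i)] We have $\lct(C,f)=\min\{\lct(U,f),\,r/k\}$.
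\item[(ii)] If $\lambda\geq 0$ is rational and $j+r>\lambda k$, then $H^1(U,\JJ(f^{\lambda}))_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\Proj R$, let $K$ be its function field, and let $\pi\colon U\to X$ be the projection, which is an affine morphism. Fix a homogeneous element $T$ of degree one in the fraction field of $R$. By \cite{De}, there is an ample $\QQ$-Cartier $\QQ$-divisor $L$ on $X$ such that
$$R=\bigoplus_{j\geq 0}H^0(X,\OO_X(\lfloor jL\rfloor))\,T^j.$$
For $g=\varphi T^j$ with $\varphi\in K^*$ we put $D_g=\dv(\varphi)+jL$. We also write $\Omega=T^r\eta\wedge dT/T$, with $\eta$ a rational top form on $X$, and for a prime divisor $E$ over $X$ we put
$$A(E)=1+\ord_E(\eta)+r\ord_E(L).$$

By equivariant resolution, the thresholds and multiplier ideals of $f$ are computed by $\CC^*$-invariant divisorial valuations $w$ of $K(T)$. The restriction of such a $w$ to $K$ is $q\ord_E$, for some $q\geq 0$ and some prime divisor $E$ over $X$. By invariance, $w$ is monomial in $T$ and a local equation of $E$. Setting $\mu=w(T)-q\ord_E(L)$, we get for $g$ homogeneous of degree $j$
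\begin{equation}\label{valuations}
w(g)=q\ord_E(D_g)+\mu j,\qquad A(w)=qA(E)+\mu r.
\end{equation}
The valuation $w$ has a center on $C$ exactly when $\mu\geq 0$, and on $U$ exactly when $\mu=0$. Every $E$ occurs with $\mu=0$ and a suitable $q>0$, while $(q,\mu)=(0,1)$ is the valuation given by the grading. Assertion (i) now follows from (\ref{valuations}).

For (ii), let $M=(j+r)L-\lambda D_f$. It is $\QQ$-linearly equivalent to $(j+r-\lambda k)L$, hence ample. Let $V\subset X$ be open. By (\ref{valuations}), $\varphi T^j$ is a section of $\JJ(f^{\lambda})$ over $\pi^{-1}(V)$ if and only if
$$\ord_E(\varphi\eta)+1+\ord_E(M)>0$$
for all $E$ over $V$. Choose a projective resolution $\nu\colon Y\to X$ such that $\nu^*M$ has simple normal crossing support. As usual, it suffices to impose these inequalities for the divisors on $Y$, where they say that $\varphi\eta$ is a section of $\omega_Y(\lceil\nu^*M\rceil)$. Therefore
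$$H^1(U,\JJ(f^{\lambda}))_j\simeq H^1(X,\nu_*\omega_Y(\lceil\nu^*M\rceil)).$$
By the Leray spectral sequence this group embeds in $H^1(Y,\omega_Y(\lceil\nu^*M\rceil))$, which is zero by Theorem~\ref{KV}.
\end{proof}

Given $f$ as in Lemma~\ref{cone}, we consider the decreasing sequence of equivariant ideals on $U$
$$\JJ_0=\OO_U,\qquad \JJ_t=\JJ(f^{(t-\epsilon)/k})\quad\text{for }t=1,\ldots,k,$$
where $\epsilon>0$ is rational and sufficiently small. Equivalently, $\JJ_t$ is defined locally by the conditions
\begin{equation}\label{member}
w(g)+A(w)\geq\frac{t}{k}\,w(f)\quad\text{for all }w.
\end{equation}

\begin{lemma}\label{jacobian}{\rm (cf. \cite{ELSV} 4.2)}
The differential $df$ is a section of $\JJ_k\cdot\Omega^1_U$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_m$ be local coordinates on $U$ and let $w$ be a divisorial valuation centered in this chart. Up to sign, $(\partial f/\partial z_i)\,dz_1\wedge\ldots\wedge dz_m$ is the product of $df$ with the $dz_l$ for $l\neq i$. It therefore vanishes to order at least $w(f)-1$ along the divisor defining $w$. Since $dz_1\wedge\ldots\wedge dz_m$ vanishes there to order $A(w)-1$, we obtain $w(\partial f/\partial z_i)+A(w)\geq w(f)$.
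\end{proof}

All three theorems rest on the next statement.

\begin{proposition}\label{key}
Let $f\in R$ be nonzero and homogeneous of degree $k\geq 1$. Suppose that
\begin{equation}\label{hypothesis}
H^0(U,\JJ_t)_j=0\quad\text{whenever }0\leq t\leq k-1\text{ and }j\leq t+b-r.
\end{equation}
Then there are $h_i\in H^0(U,\JJ_k)_{k-a_i}$ such that $f=\sum_i x_ih_i$.
\end{proposition}

\begin{proof}
We claim that the map
\begin{equation}\label{restriction}
R=H^0(U,\OO_U)\longrightarrow H^0(U,\OO_U/\JJ_k)
\end{equation}
is surjective. Fix $t$ with $0\leq t\leq k-1$ and put ${\mathcal Q}=\JJ_t/\JJ_{t+1}$. For each $j$ there is an exact sequence
\begin{equation}\label{long}
H^0(U,\JJ_t)_j\to H^0(U,{\mathcal Q})_j\to H^1(U,\JJ_{t+1})_j\to H^1(U,\JJ_t)_j.
\end{equation}
The first term vanishes for $j\leq t+b-r$ by (\ref{hypothesis}), and the third vanishes for $j\geq t+1-r$ by Lemma~\ref{cone}(ii). Hence $H^0(U,{\mathcal Q})_j=0$ for the $b$ consecutive values
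\begin{equation}\label{window}
t+1-r\leq j\leq t+b-r.
\end{equation}

Suppose that ${\mathcal Q}$ has a nonzero section $\sigma$ of degree at most $t-r$. The variables generate the unit ideal on $U$, so $x_i\sigma\neq 0$ for some $i$. This multiplication raises the degree by at least $1$ and at most $b$. Repeating it, we reach a nonzero section whose degree lies in the range (\ref{window}), which is impossible. Thus $H^0(U,{\mathcal Q})_j=0$ for all $j\leq t+b-r$.

It follows that the last map in (\ref{long}) is injective for $j\leq t+b-r$. For the remaining $j$ its source is zero. Composing these injections for $t=k-1,\ldots,0$, we see that $H^1(U,\JJ_k)\to H^1(U,\OO_U)$ is injective, and this proves the claim.

Consider now the conormal sequence
$$0\longrightarrow\bigoplus_{l=1}^c\OO_U\,dF_l\longrightarrow\bigoplus_{i=0}^N\OO_U\,dx_i\longrightarrow\Omega^1_U\longrightarrow 0.$$
As $U$ is smooth, this sequence is locally split, so it stays exact after tensoring with $\OO_U/\JJ_k$. Let $P$ be a weighted homogeneous polynomial representing $f$. By Lemma~\ref{jacobian}, the image of $dP$ in $\Omega^1_U\otimes\OO_U/\JJ_k$ is zero. Therefore
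$$dP\equiv\sum_l\overline{g}_l\,dF_l\pmod{\JJ_k}$$
for unique sections $\overline{g}_l\in H^0(U,\OO_U/\JJ_k)$. By uniqueness, $\overline{g}_l$ is homogeneous of degree $k-d_l$. Since (\ref{restriction}) is surjective, it lifts to some $g_l\in R_{k-d_l}$. The elements
$$h_i=\frac{a_i}{k}\Big(\frac{\partial P}{\partial x_i}-\sum_l g_l\,\frac{\partial F_l}{\partial x_i}\Big)\in R_{k-a_i}$$
are then sections of $\JJ_k$. Euler's formula gives
$$\sum_i x_ih_i=P-\sum_l\frac{d_l}{k}\,g_lF_l,$$
and the right hand side equals $f$ in $R$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $w$ be a divisorial valuation with center on $U$, and normalize it by setting $v=(a/A(w))\,w$. We will show that
\begin{equation}\label{goal}
v(g)\leq\deg g\quad\text{for every nonzero homogeneous }g\in R.
\end{equation}
This gives $\lct(U,f)\geq a/k$. As $r\geq a$, the theorem then follows from Lemma~\ref{cone}(i).

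Assume that (\ref{goal}) fails, and let $f$ be a counterexample of least degree $k$. Thus $k\geq 1$ and $v(f)>k$. Consider the ideals $\JJ_t$ attached to this $f$. By (\ref{member}), if $t\geq 1$ and $g\in H^0(U,\JJ_t)_j$ is nonzero, then
\begin{equation}\label{estimate}
v(g)\geq\frac{t}{k}\,v(f)-a>t-a.
\end{equation}
If $j\leq t-a$, then $g$ would be a counterexample to (\ref{goal}) of degree less than $k$. We conclude that
\begin{equation}\label{nosections}
H^0(U,\JJ_t)_j=0\quad\text{for }0\leq t\leq k\text{ and }j\leq t-a,
\end{equation}
the case $t=0$ being clear because $R$ has no elements of negative degree.

Since $r\geq a+b$, we have $t+b-r\leq t-a$, so (\ref{nosections}) implies (\ref{hypothesis}). By Proposition~\ref{key}, we can write $f=\sum_i x_ih_i$ with $h_i\in H^0(U,\JJ_k)_{k-a_i}$. But $k-a_i\leq k-a$, so (\ref{nosections}) with $t=k$ shows that every $h_i$ is zero. This contradicts $f\neq 0$.
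\end{proof}

From now on all weights are one, and we put $n=\dim X$. Note that $r=n+1-\sum_l(d_l-1)\leq n+1-c$. To deal with the singular locus we use the fact that no point of a cone is more singular than its vertex, as is done for affine hypersurfaces in \cite{EM}.

\begin{proof}[Proof of Theorem~\ref{main2}]
The hypothesis gives $n-s\geq 2$. Let $f\in R_k$ define $D$. Cutting successively with $s+1$ general hyperplanes through the origin, we obtain complete intersection cones
$$C=C_0\supset C_1\supset\ldots\supset C_{s+1}=C'.$$
By Bertini's theorem the singular locus of each $C_i$ has codimension at least $n-s$, so $C_i$ is normal. Moreover, $C'$ is the cone over a smooth complete intersection $X'$ of dimension $n-s-1\geq 1$ and index $r'=r-s-1\geq 2$, and $f'=f|_{C'}$ is nonzero.

Let $\lambda>0$ be rational. If $(C_i,\lambda\dv(f|_{C_i}))$ is log canonical, then by Theorem~\ref{inversion} so is $(C_{i-1},\lambda\dv(f|_{C_{i-1}}))$ near the vertex. The locus where the latter pair is not log canonical is closed and $\CC^*$-invariant, and it misses the vertex, so it is empty. Since $C\setminus\{0\}\to X$ is smooth and surjective, we deduce that
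\begin{equation}\label{comparison}
\lct(X,D)\geq\lct(C,f)\geq\lct(C',f').
\end{equation}
The last term is at least $1/k$ by Theorem~\ref{main1}.

As $X$ is projectively normal, every effective $\Delta\sim_{\QQ}-K_X$ is of the form $(r/k)D$ for some $k$ and $D$ as above. Hence $\alpha(X)\geq 1/r$. Taking $\Delta=rH$, with $H$ a hyperplane section, gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $D=kH$, then $\lct(X,D)\leq 1/k$, and equality holds by Theorem~\ref{main2}. Conversely, assume that $\lct(X,D)=1/k$. We keep the notation of the previous proof, and write $C'=\Spec R'$ and $U'=C'\setminus\{0\}$. Now $r'\geq 3$ and $\dim X'\geq 2$.

The rings $R$ and $R'$ are factorial. This is clear if $c=0$. If $c\geq 1$, then $n-s\geq r-s\geq 4$, so both are graded complete intersections that are regular in codimension three, and Grothendieck's theorem applies (\cite{Gr} XI 3.14).

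By (\ref{comparison}) and Theorem~\ref{main1} we have $\lct(C',f')=1/k$, so Lemma~\ref{cone}(i) gives $\lct(U',f')=1/k$. Thus there is a prime divisor $E$ over $X'$, of log discrepancy $A(E)$, such that $v=\ord_E/A(E)$ satisfies $v(f')=k$. We regard $\ord_E$ also as a valuation on the $\CC^*$-bundle $U'$, where it has the same log discrepancy.

We first find a linear form $y$ with $v(y)=1$. Among the nonzero homogeneous elements of $R'$ of positive degree with $v(y)=\deg y$, choose $y$ of least degree $e$, and consider the ideals $\JJ_t$ attached to $y$. By (\ref{member}), a nonzero $g\in H^0(U',\JJ_t)_j$ has $v(g)\geq t-1$, hence $j\geq t-1$ by (\ref{goal}). Since $t+1-r'\leq t-2$, condition (\ref{hypothesis}) holds. Proposition~\ref{key} then provides a nonzero $h\in H^0(U',\JJ_e)_{e-1}$, and the same two inequalities give $v(h)=e-1$. The minimality of $e$ forces $e=1$.

Let $H'\subset X'$ be the divisor of $y$. It is prime because $R'$ is factorial, and $\ord_E(H')=A(E)$. It has only finitely many singular points. Indeed, along an integral curve $\Gamma\subset\Sing(H')$ we would have $dy=\sum_l g_l\,dF_l$ with $g_l\in H^0(\Gamma,\OO_{\Gamma}(1-d_l))=0$, whereas $dy$ is a nonzero constant covector.

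Suppose that the center of $E$ on $X'$ is a point $p$. Let $H''$ be a general hyperplane section through $p$, and put $\Delta=(1-\epsilon)H'+\frac{1}{2}H''$. For small $\epsilon>0$ we have $\ord_E(\Delta)\geq A(E)$, so the subscheme $Z$ defined by $\JJ(X',\Delta)$ contains $p$. It is finite, since $H'+H''$ has simple normal crossings outside a finite set. As $r'-1>3/2$, Nadel vanishing (\cite{La} 9.4.8) gives $H^1(X',\JJ(X',\Delta)(-1))=0$. Hence $H^0(X',\OO_{X'}(-1))=0$ surjects onto $H^0(Z,\OO_Z(-1))\neq 0$, which is absurd.

Therefore $H'$ is smooth at the generic point of the center of $E$. The equality $\ord_E(H')=A(E)$ now forces $E=H'$. Then $\ord_{H'}(f')=k$, so $f'$ is a scalar multiple of $y^k$.

Finally, let $f_0\in R$ be the product of the distinct prime factors of $f$. By Bertini's theorem, it cuts a reduced divisor on the general linear section $X'$. This divisor has support $H'$, so $f_0$ has degree one. Hence $f$ is a scalar multiple of $f_0^k$, as required.
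\end{proof}

We close with examples showing that the hypotheses on the index are optimal.

\begin{proposition}\label{sharp}
Theorem~\ref{main1} is false for $r=a+b-1$, with $a=1$ and any $b\geq 1$. For every $s\geq -1$, Theorem~\ref{main2} is false for $r=s+2$ and Theorem~\ref{main3} is false for $r=s+3$.
\end{proposition}

\begin{proof}
For the first assertion, take the isolated singularity
$$xy=z_1^{b+1}+\ldots+z_b^{b+1},$$
where $y$ has weight $b$ and the other variables have weight one. Here $r=b$. Where $y\neq 0$, the function $x$ has multiplicity $b+1$ along the $y$-axis, which has codimension $b$. Therefore $\lct(C,x)\leq b/(b+1)<1$.

For the second, let $d\geq 2$ and let $X\subset\PP^{d+s+1}$ be defined by
$$x_0^{d-1}x_1+x_1^d+x_2^d+\ldots+x_d^d=0.$$
Its singular locus has dimension $s$, and $r=s+2$. Near $(1:0:\ldots:0)$, the divisor $H$ of $x_1$ has multiplicity $d$ along a subvariety of codimension $d-1$ in $X$. Thus $\lct(X,H)\leq (d-1)/d<1$.

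For the third, let $X\subset\PP^{s+4}$ be the quadric $x_0x_1=x_2x_3$. Its singular locus has dimension $s$, and $r=s+3$. The divisor $D$ of $x_0x_2$ has three components, with multiplicities $2$, $1$ and $1$. It is not a double hyperplane section, although $\lct(X,D)=1/2$ by Theorem~\ref{main2}.
\end{proof}

\end{document}
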